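\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\newcommand{\J}{\mathscr J}
\newcommand{\Ann}{\mathrm{Ann}_S}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Coind}{\mathrm{Coind}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\title[The Clifford--Munn--Ponizovski{\u\i} theorem over semirings]{A Short Proof of the Clifford--Munn--Ponizovski{\u\i} Theorem over Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Izhakian, Rhodes and Steinberg classifying the irreducible and minimal representations of a finite semigroup over a commutative semiring with unit. The classification is read off from an explicit map between the induced and coinduced modules, without using Green's lemma on idempotents. The same map also classifies the simple representations over any such semiring.
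\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the classification of the irreducible and minimal modules of a finite semigroup over a commutative semiring with unit. The book~\cite{qtheor} provides background on both semigroups and semirings, although we shall need little beyond the definitions.

Over a field the story is classical. Clifford~\cite{Clifford}, Munn~\cite{Munn} and Ponizovski{\u\i}~\cite{Poni} reduced the problem to the maximal subgroups, and matrix constructions were supplied by Lallement and Petrich~\cite{LP} and by Rhodes and Zalcstein~\cite{RZ}. The shortest treatment known to us is that of Ganyushkin, Mazorchuk and Steinberg~\cite{GMS}; see also~\cite[Chapter 5]{book}. It works over any commutative ring and rests on Green's lemma~\cite[Section 6.2]{Green}, which compares the simple modules of an algebra $A$ with those of $eAe$ for an idempotent $e$.

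Over a semiring, submodules and congruences must be treated separately. Izhakian, Rhodes and Steinberg~\cite[Theorem 3.5]{IRS} extended the classification to this setting, and theirs is the only proof of which we are aware. It starts from the two adjoints $\Ind$ and $\Coind$ of $M\mapsto Me$, establishes an extension property for congruences, and then proves a four-part analogue of Green's lemma. In that lemma the irreducible module is built twice, as a quotient of $\Ind(V)$ and as a submodule of $\Coind(V)$, and each construction has its own proofs of irreducibility and uniqueness. The natural map $\Ind(V)\to\Coind(V)$ is analyzed afterwards, by means of the theorem.

Our aim is to show that the proof becomes much shorter if the map comes first. It is given by $\Phi(v\otimes r)(x)=v(rx)$, and it describes the action of an element $x\in Ae$ on both modules:
\[ux=\Phi(u)(x)\otimes e,\qquad fx=\Phi(f(x)\otimes e).\]
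Each formula takes a line to check. Together they identify the congruence and the submodule in the theorem as the kernel and the image of $\Phi$, so the two constructions agree before any hypothesis is made on $V$. Irreducibility and uniqueness then need to be proved only once. We use neither Green's lemma nor the adjunction theorems, and the only semigroup theory that we assume is that, in a finite monoid, every element has an idempotent power and one-sided inverses are two-sided. The final section, which is not needed for the main theorem, applies the same formulas to simple modules. These were described in~\cite{IRS} for the boolean semiring.

The ingredients have a history. The realization of irreducible modules as images of $\Phi$ goes back in matrix form to~\cite{RZ}, and is derived from the classification in~\cite[Section 4]{MS} and~\cite[Section 3.1]{IRS}. In abelian categories it is the intermediate extension of~\cite{BBD}; see also~\cite{Kuhn}. Our use of the first formula is modeled on James's submodule theorem~\cite{James} and on the bilinear forms of Graham and Lehrer~\cite{GL}; cellular methods are related to semigroups in~\cite{Tub}. Theorem~\ref{apex} is a variant of Munn's argument as presented in~\cite{GMS,IRS}. The generation argument for minimal modules, and in substance the proof of part~(1) of Theorem~\ref{main}, also come from those two papers.

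\section{Preliminaries}
Throughout, $S$ is a finite semigroup, $S^1$ is $S$ with an identity adjoined, and $k$ is a commutative semiring with unit. Put $J(s)=S^1sS^1$. The \emph{$\J$-class} of $s$ consists of all $t$ with $J(t)=J(s)$. A $\J$-class is \emph{regular} if it contains an idempotent, and $\mathscr U(S)$ is the set of regular $\J$-classes. Each $\J$-class $J$ gives a possibly empty ideal
\[I_J=\{s\in S\mid J\nsubseteq J(s)\}.\]
This ideal determines $J$, which is the set of elements of $S\setminus I_J$ generating the least principal ideal. For an idempotent $e$, the \emph{maximal subgroup} $G_e$ is the group of units of the monoid $eSe$.

\begin{Fact}\label{corner}
If $e\in J$ is idempotent, then $eSe\setminus I_J=G_e$.
\end{Fact}
\begin{proof}
If $z\in eSe\setminus I_J$, then $e=azb=(eae)z(ebe)$ for some $a,b\in S^1$. In a finite monoid every factor of the identity is a unit, so $z\in G_e$. The reverse inclusion is clear.
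\end{proof}

Modules are right modules, and modules over a group algebra are unitary. Tensor products are defined by the usual universal property. The \emph{kernel} of a homomorphism is the congruence that it induces. A congruence is \emph{trivial} if it is equality and \emph{proper} if it is not universal. Maximal congruences and maximal submodules are understood to be proper. Our terminology is that of~\cite{IRS}.

\begin{Def}
Let $A$ be a $k$-algebra, possibly without identity, and let $M$ be an $A$-module with $MA\neq0$. We call $M$ \emph{minimal} if its only submodules are $0$ and $M$, \emph{simple} if every proper congruence on it is trivial, and \emph{irreducible} if both conditions hold.
\end{Def}

A non-zero homomorphism out of a simple module is injective. A non-zero module $M$ is minimal if and only if $mA=M$ for all $m\neq0$. Indeed, if $M$ is minimal, then the proper submodule $\{m\mid mA=0\}$ vanishes, so $mA$ is a non-zero submodule for $m\neq 0$; the converse is immediate.

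\section{The irreducible and minimal modules}
For a $kS$-module $M$, write $\Ann(M)$ for the ideal $\{s\in S\mid Ms=0\}$.

\begin{Def}[Munn]
A $kS$-module $M$ has \emph{apex} $J\in\mathscr U(S)$ if $\Ann(M)=I_J$.
\end{Def}

\begin{Thm}\label{apex}
Every minimal $kS$-module $M$ has a unique apex.
\end{Thm}
\begin{proof}
Choose $s\notin\Ann(M)$ with $J(s)$ minimal, and choose $m$ with $ms\neq0$. Let $t\notin\Ann(M)$. Since $(ms)(kS)t=Mt\neq0$, there is $x\in S^1$ with $sxt\notin\Ann(M)$. Hence $J(s)=J(sxt)\subseteq J(t)$. Conversely, no $t$ with $s\in J(t)$ annihilates $M$. Thus $\Ann(M)=I_J$, where $J$ is the $\J$-class of $s$.

Taking $t=s$ gives $s=(asx)sb$ for some $a,b\in S^1$, and so $s=(asx)^nsb^n$ for all $n\geq1$. Every power of $asx$ therefore lies in $J$, and one of them is idempotent. Uniqueness holds because $I_J$ determines $J$.
\end{proof}

Choose an idempotent $e_J$ in each $J\in\mathscr U(S)$ and let $G_J=G_{e_J}$. With $J$ fixed, we abbreviate
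\[e=e_J,\qquad G=G_J,\qquad A=kS/kI_J.\]
So $A$ has $k$-basis $S\setminus I_J$, products that fall in $I_J$ being zero, and $eAe=kG$ by Fact~\ref{corner}. An $A$-module is the same thing as a $kS$-module annihilated by $I_J$. Such a module $M$ has apex $J$ exactly when $Me\neq0$, because $e\in J(s)$ for all $s\notin I_J$.

To a $kG$-module $V$ we attach the $A$-modules
\[\Ind_J(V)=V\otimes_{kG}eA,\qquad \Coind_J(V)=\Hom_{kG}(Ae,V),\]
where the action on the second is $(fa)(x)=f(ax)$. Both are unitary if $kS$ happens to have an identity. The theorem concerns the sets
\begin{align*}
N&=\{(u,u')\in\Ind_J(V)^2\mid ux=u'x\ \text{for all}\ x\in Ae\},\\
K&=\{u\in\Ind_J(V)\mid ux=0\ \text{for all}\ x\in Ae\}.
\end{align*}

\begin{Lemma}\label{formulas}
For any $kG$-module $V$, there is an $A$-module homomorphism $\Phi\colon\Ind_J(V)\to\Coind_J(V)$ with $\Phi(v\otimes r)(x)=v(rx)$. It satisfies
\begin{align}
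v&=\Phi(v\otimes e)(e),\label{one}\\
ux&=\Phi(u)(x)\otimes e,\label{two}\\
fx&=\Phi(f(x)\otimes e)\label{three}
\end{align}
for all $v\in V$, $u\in\Ind_J(V)$, $f\in\Coind_J(V)$ and $x\in Ae$.
\end{Lemma}
\begin{proof}
As $rx\in eAe=kG$, the expression $v(rx)$ makes sense. It is bilinear and $kG$-balanced in $(v,r)$ and is $kG$-linear in $x$, so $\Phi$ is well defined. It is $A$-linear since $(ra)x=r(ax)$. Equation~\eqref{one} is clear. Equation~\eqref{two} holds because $(v\otimes r)x=v\otimes rx=v(rx)\otimes e$. Equation~\eqref{three} holds because $(fx)(y)=f(xey)=f(x)(ey)$ for $y\in Ae$.
\end{proof}

Let $V\otimes e=\{v\otimes e\mid v\in V\}$. This set generates $\Ind_J(V)$ and is fixed pointwise by $e$. By~\eqref{one} it is a copy of the $kG$-module $V$ on which $\Phi$ is injective. Hence~\eqref{two} and~\eqref{three} give
\begin{gather}
\Ind_J(V)e=V\otimes e,\qquad N=\ker\Phi,\qquad K=\Phi^{-1}(0),\label{kernel}\\
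\Coind_J(V)e=\Phi(V\otimes e),\qquad \Coind_J(V)e\,kS=\operatorname{Im}\Phi.\label{image}
\end{gather}
In particular, if $V\neq0$, then
\begin{equation}\label{quotients}
\text{$M=\Ind_J(V)/R$ has apex $J$ and $Me\cong V$ whenever $R\subseteq N$.}
\end{equation}

We can now prove the main theorem of~\cite{IRS}.

\begin{Thm}[Izhakian, Rhodes, Steinberg]\label{main}
Let $S$ be a finite semigroup, $k$ a commutative semiring with unit and $J\in\mathscr U(S)$. In the above notation, the following hold.
\begin{enumerate}
\item For every minimal (respectively, irreducible) $kS$-module $M$ with apex $J$, the $kG$-module $Me$ is minimal (respectively, irreducible).
\item For an irreducible $kG$-module $V$, the only maximal congruence on $\Ind_J(V)$ is $N$. Up to isomorphism, $\Ind_J(V)/N$ is the only irreducible $kS$-module $M$ with apex $J$ and $Me\cong V$.
\item For an irreducible $kG$-module $V$, the only minimal submodule of $\Coind_J(V)$ is $\Coind_J(V)e\,kS$. It is isomorphic to the irreducible module in~\textup{(2)}.
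\item For a minimal $kG$-module $V$, the only maximal submodule of $\Ind_J(V)$ is $K$. Up to isomorphism, the minimal $kS$-modules $M$ with apex $J$ and $Me\cong V$ are precisely the quotients $\Ind_J(V)/R$, where $R\subseteq N$ is a congruence with $K$ inside a single class.
\end{enumerate}
Hence the isomorphism classes of irreducible $kS$-modules correspond bijectively to the pairs consisting of a class $J\in\mathscr U(S)$ and an isomorphism class of irreducible $kG_J$-modules.
\end{Thm}
\begin{proof}
We begin with (1). If $M$ is minimal and $0\neq v\in Me$, then $v\,kG=vAe=Me$, so $Me$ is minimal. Suppose that $M$ is simple, and let $\pi\colon Me\to W$ be a non-zero homomorphism of $kG$-modules. The $A$-linear map
\begin{equation}\label{theta}
\theta\colon M\to\Coind_J(W),\qquad \theta(m)(x)=\pi(mx),
\end{equation}
sends $v\in Me$ to $\Phi(\pi(v)\otimes e)$. It is non-zero by~\eqref{one} and hence injective. So $\pi$ is injective, and $Me$ is simple.

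Next comes (4). If $u\notin K$, then $\Phi(u)\colon Ae\to V$ is non-zero and therefore onto. By~\eqref{two}, $uA$ contains $V\otimes e$, so $u$ generates $\Ind_J(V)$. Thus $K$, which is proper by~\eqref{one}, contains every proper submodule. Also, each of the stated quotients is generated by any of its non-zero elements, so by~\eqref{quotients} it is minimal with the required properties.

Conversely, let $M$ be minimal with apex $J$, and identify $Me$ with $V$. The homomorphism $\mu\colon\Ind_J(V)\to M$ given by $\mu(v\otimes r)=vr$ is non-zero and hence onto. Applying it to~\eqref{two} gives $\mu(u)x=\Phi(u)(x)$, whence $\ker\mu\subseteq N$. If $u\in K$, then $\mu(u)Ae=0\neq Me$, so $\mu(u)A\neq M$ and $\mu(u)=0$. We may therefore take $R=\ker\mu$.

For (2), let $R$ be a proper congruence on $\Ind_J(V)$. It cannot be universal on the generating set $V\otimes e\cong V$, so it is trivial there. If $u\mathrel{R}u'$ and $x\in Ae$, then $ux$ and $u'x$ are $R$-related elements of $V\otimes e$ and so are equal. Thus $N$, which is proper by~\eqref{quotients}, contains every proper congruence. Consequently $\Ind_J(V)/N$ is the one and only simple module among the minimal modules listed in (4).

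For (3), equations~\eqref{kernel} and~\eqref{image} give $\Coind_J(V)e\,kS=\operatorname{Im}\Phi\cong\Ind_J(V)/N$. Any non-zero $f\in\Coind_J(V)$ maps $Ae$ onto $V$. By~\eqref{three}, $fA$ then contains $\Phi(V\otimes e)$ and hence $\operatorname{Im}\Phi$. So $\operatorname{Im}\Phi$ is the least non-zero submodule.

Finally, an irreducible module $M$ has a unique apex $J$ by Theorem~\ref{apex}, and $M\mapsto(J,Me_J)$ induces the desired bijection by (1) and (2).
\end{proof}

\subsection{The modules in coordinates}
The proof contains the matrix description of~\cite{RZ} and~\cite[Theorem 3.7]{IRS}. The sets $R_J=eS\setminus I_J$ and $L_J=Se\setminus I_J$ are $k$-bases of $eA$ and $Ae$. For $r\in R_J$ and $x\in L_J$, put $C_{rx}=rx$ if $rx\in G$ and $C_{rx}=0$ otherwise. The matrix $C$ is the sandwich matrix of $J$, with rows and columns repeated up to multiplication by elements of $G$.

\begin{Cor}
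The irreducible $kS$-module corresponding to an irreducible $kG$-module $V$ is the $k$-span in $V^{L_J}$ of the rows $(vC_{rx})_{x\in L_J}$, where $v\in V$ and $r\in R_J$. The action of $s\in S$ is given by $(fs)(x)=f(sx)$ if $sx\in L_J$, and $(fs)(x)=0$ otherwise.
\end{Cor}
\begin{proof}
Restriction to $L_J$ embeds $\Coind_J(V)$ in $V^{L_J}$ and takes $\Phi(v\otimes r)$ to $(vC_{rx})_{x\in L_J}$.
\end{proof}

\section{The case of simple modules}
In~\cite[Section 4.1]{IRS}, finite simple modules over the boolean semiring are obtained from minimal ones by lattice duality. Lemma~\ref{formulas} gives a counterpart of Theorem~\ref{main}(4) over any $k$. For a $kG$-module $V$, let $\widetilde V=\operatorname{Im}\Phi$ and let
\[\widehat V=\{f\in\Coind_J(V)\mid f+w\in\widetilde V\ \text{for some}\ w\in\widetilde V\}.\]
This is a submodule containing $\widetilde V$, and the two coincide when $k$ is a ring.

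\begin{Thm}
Every simple $kS$-module $M$ has an apex $J$, and $Me_J$ is a simple $kG_J$-module. For a simple $kG_J$-module $V$, the simple $kS$-modules $M$ with apex $J$ and $Me_J\cong V$ are, up to isomorphism, precisely the submodules $X$ of $\Coind_J(V)$ with $\widetilde V\subseteq X\subseteq\widehat V$.
\end{Thm}
\begin{proof}
Let $M$ be simple and $t\notin\Ann(M)$. Relate $m$ to $m'$ when $mxt=m'xt$ for all $x\in S^1$. This is a proper congruence and so is trivial. Hence $ms\neq0$ implies $msxt\neq0$ for some $x\in S^1$. That was the only use of the minimality of $M$ in Theorem~\ref{apex}, so $M$ has an apex $J$.

The proof of Theorem~\ref{main}(1) shows that $V=Me$ is simple. With $\pi$ the identity, it also shows that~\eqref{theta} embeds $M$ as a submodule $X$ of $\Coind_J(V)$ containing $\Phi(V\otimes e)$, and hence $\widetilde V$. Relate $f,f'\in X$ when $f+w=f'+w'$ for some $w,w'\in\widetilde V$. This congruence is non-trivial because $\widetilde V\neq0$, so it is universal. Every $f\in X$ is thus related to $0$, which says that $X\subseteq\widehat V$.

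Conversely, let $V$ be simple and $\widetilde V\subseteq X\subseteq\widehat V$. By~\eqref{image}, $Xe=\Phi(V\otimes e)\cong V$, so $X$ has apex $J$. Suppose that a congruence $\equiv$ on $X$ relates $f\neq f'$, and choose $x\in Ae$ with $f(x)\neq f'(x)$. By~\eqref{one} and~\eqref{three}, $fx$ and $f'x$ are distinct related elements of $Xe$. Since $V$ is simple, all of $Xe$ is congruent to $0$, and therefore so is all of $\widetilde V$. Given $h\in X$, choose $w\in\widetilde V$ with $h+w\in\widetilde V$. Then $h\equiv h+w\equiv0$. Thus $\equiv$ is universal and $X$ is simple.
\end{proof}

\end{document}
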